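\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Li}{\mathbb{L}_\infty}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Random forests with prescribed degree sequences]{Scaling limits of random forests with prescribed degree sequences: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a plane forest chosen uniformly among those with a given degree sequence, and determine exactly when its trees, ranked by size and rescaled, converge in the Gromov-Hausdorff-Prokhorov sense uniformly over all components. Nothing is assumed about the moments of the degrees or about the largest degree. The criterion concerns the survival probabilities of the Galton-Watson process with the empirical offspring law, and it is new even for a single tree. The limits are forest versions of the inhomogeneous continuum random trees, and no other normalization gives a nondegenerate limit. For every degree sequence we also locate the height of the forest up to an error of optimal order, and we identify the limit law of this error. The main tool is a Pr\"ufer-type code under which erasing leaves becomes the iteration of a monotone map.
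\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many large random trees, once rescaled, are close to the Brownian continuum random tree of Aldous \cite{Aldous}. Broutin and Marckert \cite{BM} proved this for uniform trees with a prescribed degree sequence, when the empirical degree distribution converges together with its second moment. Lei \cite{Lei} treated forests with $n$ vertices and of order $n^{1/2}$ trees under the same hypothesis. He proved that the ranked trees converge in the product Gromov-Hausdorff-Prokhorov (GHP) topology \cite[Theorem 1.5]{Lei}, and that they converge uniformly over all components if the largest degree is $O(n^{1/2-\epsilon})$ \cite[Theorem 1.6]{Lei}.

Later work went well beyond finite variance. For subtrees spanned by finitely many random vertices, convergence was proved by Marzouk \cite{Marzouk} for forests without macroscopic degrees, and by Berzunza Ojeda, Holmgren and Th\'evenin \cite{BHT} and Blanc-Renaudie \cite{BR} for single trees with macroscopic degrees. In the latter case the limits are the inhomogeneous continuum random trees (ICRT) of Aldous, Camarri and Pitman \cite{AP,CP}. GHP convergence requires tightness in addition. The strongest result in this direction that we know of is due to Blanc-Renaudie \cite{BR}, who proved GHP convergence of single trees under an integral condition which he expected to be close to optimal. General upper bounds for the height appear in \cite{BR} and in the work of Addario-Berry and Donderwinkel \cite{AD}.

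Our main result, stated in Section \ref{sec:main}, is a condition on the degree sequences which is both necessary and sufficient for GHP convergence. It applies to trees and forests alike, and it is strictly weaker than the condition of \cite{BR}. We also show that there are no other scaling limits, and we estimate the height from both sides.

\subsection{Definitions and notation}

Throughout, $C$ is a positive universal constant whose value may change between occurrences, and $[n]=\{1,\dots,n\}$.

\subsection*{Plane forests}
The \emph{degree} of a vertex is its number of children. A \emph{degree sequence} is a finitely supported sequence $\s=(s^{(i)},i\ge0)$ of non-negative integers with $c:=\sum_i(1-i)s^{(i)}\ge1$. Let $\F(\s)$ be uniform among the plane forests having $s^{(i)}$ vertices of degree $i$ for every $i$. It has $c$ trees and $n:=\sum_i s^{(i)}$ vertices. Its \emph{height} $H$ is the largest distance from a vertex to the root of its tree. List the degrees as $d_1\ge\dots\ge d_n$, with $d_i=0$ for $i>n$, and put
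\[
w=\Big(c^2+\sum_i d_i(d_i-1)\Big)^{1/2},\qquad a=\frac nw .
\]
Then $1\le w\le n$ and $s^{(0)}\le w^2$. For $u\in[0,1]$ let
\[
g(u)=\frac1n\sum_{i}\big(1-(1-u)^{d_i}\big),\qquad \Psi(u)=n\,(u-g(u)),
\]
and define
\[
q(0)=1,\qquad q(h+1)=g(q(h)),\qquad h^*=\min\{h:q(h)\le 1/w\}.
\]
Thus $q(h)$ is the probability that a Galton-Watson tree with offspring law $(s^{(i)}/n,i\ge0)$ reaches generation $h$.

For a sequence $(\s_\kappa)$ of degree sequences all these quantities carry an index $\kappa$, which we often omit. We call $(\s_\kappa)$ \emph{regular} if
\[
w_\kappa\to\infty,\qquad a_\kappa\to\infty,\qquad c_\kappa/w_\kappa\to\lambda,\qquad d_{\kappa,i}/w_\kappa\to\theta_i\quad(i\ge1).
\]
Any sequence with $w_\kappa,a_\kappa\to\infty$ has a regular subsequence. By Fatou's lemma $\beta:=1-\lambda^2-\sum_i\theta_i^2\ge0$. A \emph{parameter} is any $\Theta=(\lambda,\beta,(\theta_i))$ with non-negative entries, $\theta_1\ge\theta_2\ge\cdots$ and $\lambda^2+\beta+\sum_i\theta_i^2=1$. We associate with it the function
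\[
\psi(t)=\lambda t+\frac{\beta t^2}2+\sum_i\big(e^{-\theta_it}-1+\theta_it\big).
\]

\subsection*{Gromov-Hausdorff-Prokhorov distance}
Let $(\mathbb K,d_{GHP})$ be the Polish space of compact rooted measured metric spaces \cite{ADH}. The distance is the infimum, over isometric embeddings in a common space, of the sum of the distance between the roots, the Hausdorff distance and the Prokhorov distance $d_P$. Let $\mathcal Z$ be the one-point space of mass zero. As in \cite{Lei}, $\Li$ is the Polish space of sequences in $\mathbb K$ which tend to $\mathcal Z$, with the distance
\[
d^\infty_{GHP}\big((\mathcal X_l),(\mathcal X'_l)\big)=\sup_l d_{GHP}(\mathcal X_l,\mathcal X_l').
\]
Finite sequences are completed with copies of $\mathcal Z$.

\subsection*{Line-breaking forests}
Fix a parameter $\Theta$. Let $X_i$ be independent exponential variables of rates $\theta_i$, omitting those $i$ with $\theta_i=0$, and define a measure on $[0,\infty)$ by
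\[
\mu=\lambda\delta_0+\beta\,\mathrm{Leb}+\sum_i\theta_i\delta_{X_i}.
\]
It is non-zero, and $\E\mu[0,t]\le 1+t$. Given $\mu$, let $(Y_j,Z_j)_{j\ge1}$, with $Y_1<Y_2<\cdots$, be the points of a Poisson process of intensity $dy\,\mu(dz)$ on $\{0\le z\le y\}$. Put $Y_0=Z_0=0$, and $\rho(t)=j$ for $Y_{j-1}\le t<Y_j$.

The $j$-th \emph{branch} is the segment $(Y_{j-1},Y_j]$, and its \emph{tip} is $Y_j$. If $Z_{j-1}>0$, attach the left end of this branch to the point $Z_{j-1}$, which lies on an earlier branch. If $Z_{j-1}=0$, attach it to a new root. Let $\cL_k\in\Li$ be the list of trees formed by the first $k$ branches, in order of creation, with mass $1/k$ on each tip. Let $\cL$ be the list of the completions of the trees formed by all the branches, equipped with the limit in probability of these measures, and let $\cL^\downarrow$ be its rearrangement by decreasing mass. That $\cL$ and $\cL^\downarrow$ are well defined elements of $\Li$ in the cases of interest is part of what we prove. When $\lambda=0$ there is one tree, the ICRT, constructed as in \cite{BR}.

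\subsection{Statement of main theorems}\label{sec:main}

Let $\mathbb T_{\kappa,1},\mathbb T_{\kappa,2},\dots$ be the trees of $\F(\s_\kappa)$ in decreasing order of size, with ties broken by any rule. Let $\cF_\kappa^\downarrow\in\Li$ be this list with graph distances divided by $a_\kappa$ and with mass $1/n_\kappa$ on each vertex. Our criterion is
\begin{equation}\tag{T}\label{T}
\limsup_{\kappa\to\infty}\ w_\kappa\, q_\kappa(\lfloor\delta a_\kappa\rfloor)<\infty\qquad\text{for every }\delta>0 .
\end{equation}
It has the same form as the condition of Duquesne and Le Gall for unconditioned Galton-Watson forests \cite[Theorem 2.3.1]{DLG}.

\begin{thm}\label{thm:main}
Let $(\s_\kappa)$ be regular with parameter $\Theta$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{T} holds.
\item[(ii)] $\cF_\kappa^\downarrow$ converges in distribution in $(\Li,d^\infty_{GHP})$.
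\item[(iii)] $(\cF_\kappa^\downarrow)$ is tight in $(\Li,d^\infty_{GHP})$.
\item[(iv)] $\lambda<1$ and $(\cF_\kappa^\downarrow)$ is tight for the product topology on $\mathbb K^{\mathbb N}$.
\end{enumerate}
When they hold, the limit is $\cL^\downarrow$.
\end{thm}

The next theorem shows that nothing is lost by assuming regularity or by scaling with $a_\kappa$.

\begin{thm}\label{thm:all}
Let $(\s_\kappa)$ be any degree sequences with $s_\kappa^{(0)}\to\infty$, and let $b_\kappa\to\infty$. Suppose that the ranked forests, with distances divided by $b_\kappa$ in place of $a_\kappa$, converge in distribution in $\Li$, and that with positive probability some entry of the limit is not a single point. Then $b_\kappa/a_\kappa$ is bounded away from $0$ and $\infty$, and \eqref{T} holds. Up to a constant factor in the distances, the limit is $\cL^\downarrow$ for a parameter with $\int_1^\infty dt/\psi(t)<\infty$. Every such parameter occurs.
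\end{thm}

Our results on the height do not require \eqref{T}.

\begin{thm}\label{thm:height}
(a) For every degree sequence and every $u\in[1/w,1]$,
\[
\p{|H-h^*|>10nu}\le Ce^{-\Psi(u)/C}.
\]
Moreover $\E|H-h^*|\le Ca$ and $(h^*+a)/C\le1+\E H\le C(h^*+a)$.

(b) For every regular sequence,
\[
\frac{H_\kappa-h^*_\kappa}{a_\kappa}\ \overset{d}{\longrightarrow}\ \Xi:=\int_0^\infty\Big(\frac1{\rho(t)}-\frac{\mathbf 1_{\{t\ge1\}}}{\psi(t)}\Big)dt .
\]
The integral converges absolutely almost surely, and the law of $\Xi$ has no atoms.
\end{thm}

Part (b) shows that the error $Ca$ in part (a) has the right order along every regular sequence. The claims in the following two remarks are proved in the Appendix.

\begin{rmk}\label{rmk:Lei}
A regular sequence with $w_\kappa^2=O(s^{(0)}_\kappa)$ satisfies \eqref{T}. In particular, \cite[Theorem 1.6]{Lei} holds without its hypothesis on the largest degree.
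\end{rmk}

\begin{rmk}\label{rmk:BR}
For single trees, the tightness assumption of \cite{BR} is equivalent to
\begin{equation}\label{eq:BR}
\lim_{y\to\infty}\limsup_{\kappa\to\infty}\int_y^{w_\kappa}\frac{dt}{\Psi_\kappa(t/w_\kappa)}=0 .
\end{equation}
For regular sequences this implies \eqref{T}, and the converse is false. Also, \eqref{T} can fail for single trees with $d_{\kappa,1}=o(w_\kappa)$. So the absence of macroscopic degrees does not guarantee GHP convergence to the Brownian tree, a question raised in \cite[Section 1.2]{Marzouk}.
\end{rmk}

\subsection{Key ingredients of the paper}

The \emph{fringe height} of a vertex is the height of the subtree formed by it and its descendants. Let $m_h$ be the number of vertices of $\F(\s)$ of fringe height at least $h$. These are the vertices which survive $h$ rounds of leaf erasure, an operation studied for branching processes by Neveu \cite{Neveu} and used to describe compact sets of trees in \cite{EPW}. The first ingredient is that $m_h/n$ follows $q(h)$, with a relative error that does not accumulate over time.

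\begin{prop}\label{prop:erasure}
For every degree sequence and all $u,\epsilon\in(0,1]$,
\[
\p{\sup_{h\ge0}\Big|\log\frac{(m_h/n)\vee u}{q(h)\vee u}\Big|>\epsilon}\le \frac C\epsilon\, e^{-\epsilon^2\Psi(u)/C}.
\]
\end{prop}

Let $N_h=m_h-m_{h+1}$ be the number of vertices of fringe height exactly $h$, and let $N_h(T)$ count those in a given tree $T$.

\begin{prop}\label{prop:tall}
(a) For every degree sequence, $\p{H+1\ge\lfloor a/4\rfloor}\ge1/2$, and for $1\le h\le n$,
\[
\p{H\ge2h,\ N_h<\tfrac12\Psi(h/n)}\le4e^{-\Psi(h/n)/128}.
\]
(b) Let $w_\kappa\to\infty$ and let $h_\kappa\ge0$ be integers. If $w_\kappa q_\kappa(h_\kappa)$ is bounded, then $(N_{h_\kappa})$ is tight. If $w_\kappa q_\kappa(h_\kappa)\to\infty$, then $N_{h_\kappa}\to\infty$ in probability.
\end{prop}

Part (a) says that a forest with many trees is either short or has many long branches. We apply it to the forest hanging off the paths to a few random vertices, and obtain the sufficiency of \eqref{T}.

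\begin{prop}\label{prop:suff}
Let $(\s_\kappa)$ be regular and satisfy \eqref{T}. Then $\int_1^\infty dt/\psi(t)<\infty$ and $\lambda<1$. The forest $\cL$ is a well defined element of $\Li$, its trees have distinct positive masses almost surely, and $\cF^\downarrow_\kappa\to\cL^\downarrow$ in distribution in $\Li$.
\end{prop}

The last ingredient shows that a failure of tightness is already visible in the largest trees.

\begin{prop}\label{prop:spread}
Let $(\s_\kappa)$ be regular with $\lambda<1$, and suppose that $N_{h_\kappa}\to\infty$ in probability. Then for some $l$ the sequence $(N_{h_\kappa}(\mathbb T_{\kappa,l}))_\kappa$ is not tight.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:suff}, (i) implies (ii) and (iv). Clearly (ii) implies (iii).

A tree $T$ contains $N_h(T)$ vertices at distance at least $h$ from the root and from each other. On a compact subset of $\mathbb K$ the size of a $\delta$-separated set is bounded. On a compact subset of $\Li$, in addition, all entries beyond some fixed index have diameter less than $\delta$. Hence, for $h=\lfloor\delta a_\kappa\rfloor$, (iii) implies that $N_h$ is tight, and (iv) implies that each $N_h(\mathbb T_{\kappa,l})$ is tight. If \eqref{T} fails, Proposition \ref{prop:tall}(b) gives $\delta>0$ and a subsequence along which $N_h\to\infty$ in probability. This rules out (iii), and by Proposition \ref{prop:spread} it rules out (iv).
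\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We have $w_\kappa\to\infty$ since $s^{(0)}\le w^2$. The variables $H_\kappa/b_\kappa$ converge in distribution, so $a_\kappa=O(b_\kappa)$ by the first part of Proposition \ref{prop:tall}(a). Their limit is not identically zero, so there is $\epsilon>0$ such that $\liminf\p{H_\kappa\ge2h}>0$ for $h=\lfloor\epsilon b_\kappa\rfloor$. In particular $h\le n$ eventually. As in the preceding proof, $N_h$ is tight. If $b_\kappa/a_\kappa\to\infty$ along a subsequence, then $\Psi(h/n)\ge h/(4a)\to\infty$ by \eqref{eq:Psi} below, and Proposition \ref{prop:tall}(a) gives $\p{H_\kappa\ge2h}\to0$. This is a contradiction, so $b_\kappa=O(a_\kappa)$.

Thus $a_\kappa\to\infty$, and every subsequence has a further subsequence which is regular and along which $b_\kappa/a_\kappa$ converges. Theorem \ref{thm:main} and Proposition \ref{prop:suff} apply along it. They identify the limit, and they show that $w_\kappa q_\kappa(\lfloor\delta a_\kappa\rfloor)$ cannot tend to infinity along any subsequence. The last assertion is Lemma \ref{lem:occur}.
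\end{proof}

The rest of the paper is organized as follows. Section \ref{sec:codes} is combinatorial, and describes two ways of decoding the same sequence into a forest. Section \ref{sec:conc} contains the non-asymptotic estimates, namely Propositions \ref{prop:erasure} and \ref{prop:tall} and Theorem \ref{thm:height}(a). In Section \ref{sec:conv} we take the limit of the code and prove Theorem \ref{thm:height}(b). Propositions \ref{prop:suff} and \ref{prop:spread} are proved in Section \ref{sec:proofs}.

\section{Two bijections between codes and forests}\label{sec:codes}

Fix $\s$ and name the vertices $1,\dots,n$. Vertex $i$ \emph{owns} $d_i$ ordered \emph{slots}, one for each child, and an extra symbol $0$ owns $c$ ordered \emph{root slots}. There are $n$ slots in all. A \emph{labelled forest} is a placement of one vertex in each slot such that, starting from any vertex and passing repeatedly to the owner of the current slot, one reaches $0$. Each plane forest with degree sequence $\s$ comes from $\prod_is^{(i)}!$ labelled forests. We therefore take $\F(\s)$ to be a uniform labelled forest. Let $\ell_1,\dots,\ell_L$ be the vertices of degree zero, where $L=s^{(0)}$.

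For a list $\mathbf v$ of vertices, let $S(\mathbf v)$ be the subforest formed by these vertices and their ancestors. Let $\Gamma(\mathbf v)$ be the largest distance from a vertex to the union of $S(\mathbf v)$ and the set of roots.

A \emph{code} is an ordering $(e_1,\dots,e_n)$ of the slots in which $e_1$ is a root slot. Write $A_j$ for the owner of $e_j$, and for $0\le m\le n$ put
\[
D(m)=\#\big(\{A_1,\dots,A_m\}\setminus\{0\}\big),\qquad R(m)=m-D(m).
\]
Both functions are nondecreasing, and $R(m)\ge1$ for $m\ge1$. Call $j$ a \emph{repeat} if $A_j\in\{0,A_1,\dots,A_{j-1}\}$, so that $R$ counts repeats. Let $1=r_0<\dots<r_{L-1}$ be the repeats, and set $r_L=n+1$.

The first decoding is that of Foata and Fuchs \cite{FF}, in the line-breaking form used in \cite{AD,BR}.

\begin{lem}\label{lem:FF}
Place in slot $e_j$ the leaf $\ell_i$ if $j+1=r_i$, and the vertex $A_{j+1}$ otherwise. This is a bijection from codes to labelled forests. The slots $e_j$ with $r_{i-1}\le j<r_i$ hold a path which ends at $\ell_i$, and $S(\ell_1,\dots,\ell_k)$ is the union of the first $k$ paths.
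\end{lem}

\begin{proof}
Each vertex is placed once, and a non-zero owner of $e_j$ is placed in an earlier slot. So we obtain a labelled forest, and it has the stated structure. The inverse map lists the slots along the path from a root to $\ell_1$, then those along the new part of the path to $\ell_2$, and so on.
\end{proof}

The second decoding is a version for rooted forests, read backwards, of the queue code of Deo and Micikevicius \cite{DM}, from which they computed the diameter of a tree.

\begin{lem}\label{lem:queue}
Let $v_1,\dots,v_n$ be the non-zero owners in order of first appearance in the code, followed by $\ell_1,\dots,\ell_L$. Place $v_j$ in slot $e_j$. This is a bijection from codes to labelled forests, under which
\begin{equation}\label{eq:orbit}
m_0=n,\qquad m_{h+1}=D(m_h),\qquad N_h=R(m_h),\qquad H+1=\min\{h:m_h=0\}.
\end{equation}
\end{lem}

\begin{proof}
The owner of $e_j$ lies in $\{0,v_1,\dots,v_{D(j)}\}$ and $D(j)<j$, so we obtain a labelled forest. By Lemma \ref{lem:FF} there are as many codes as labelled forests, so it is enough to recover the code from the forest. For $j>n-L$ we know $v_j$, and hence $e_j$. Suppose that $j\le n-L$ and that $e_{j+1},\dots,e_n$ are known. Then the set $\{e_1,\dots,e_t\}$, and hence $D(t)$, is known for every $t\ge j$. The first $t$ with $D(t)=j$ exceeds $j$, and $v_j=A_t$. This determines $v_j$, and so $e_j$.

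The vertices of fringe height at least $h+1$ are the parents of those of fringe height at least $h$. The set of parents of $v_1,\dots,v_m$ is $\{v_1,\dots,v_{D(m)}\}$. Induction on $h$ gives \eqref{eq:orbit}.
\end{proof}

We need two more facts about spanned subforests. A slot is \emph{free} for $S(\mathbf v)$ if its owner is $0$ or belongs to $S(\mathbf v)$, and its occupant does not belong to $S(\mathbf v)$.

\begin{lem}\label{lem:rest}
Fix $\mathbf v$, and condition on $S(\mathbf v)$ and on the slots which its vertices occupy. Then the other vertices form a uniform labelled forest whose root slots are the free slots. Their number is $c'=c+\sum_{v\in S(\mathbf v)}(d_v-1)$.
\end{lem}

\begin{proof}
The labelled forests compatible with the conditioning correspond one-to-one to the labelled forests on the remaining vertices with these root slots.
\end{proof}

The next lemma replaces leaves by uniform vertices. A coupling with the same purpose appears in \cite{BR}.

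\begin{lem}\label{lem:switch}
Let $k\le L$, let $\boldsymbol\ell=(\ell_1,\dots,\ell_k)$, and let $\mathbf W=(W_1,\dots,W_k)$ be independent and uniform in $[n]$. There are copies $\F,\F'$ of $\F(\s)$, each independent of $\mathbf W$, such that the following holds with probability at least $1-(k^2+k\,\E|S_\F(\boldsymbol\ell)|)/n$. There is an isomorphism of rooted forests from $S_\F(\boldsymbol\ell)$ to $S_{\F'}(\mathbf W)$ taking each $\ell_i$ to $W_i$, and $\Gamma_{\F'}(\mathbf W)\le\Gamma_\F(\boldsymbol\ell)$.
\end{lem}

\begin{proof}
With the stated probability the $W_i$ are distinct and lie outside $S_\F(\boldsymbol\ell)$. In this case exchange the slots of $W_i$ and $\ell_i$ for every $i$. Now $W_i$ has the former ancestors of $\ell_i$. The chain of owners starting from any slot is unchanged until it meets some $W_i$. So the result is a labelled forest $\F'$ with the two required properties. For each value of $\mathbf W$ this operation is injective. Extend it to a permutation of the set of labelled forests.
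\end{proof}

\section{Concentration results}\label{sec:conc}

The function $g$ is nondecreasing and concave, with $g(0)=0$, and
\begin{equation}\label{eq:sum}
\frac{\Psi(u)}u=c+\sum_i\sum_{j=0}^{d_i-1}\big(1-(1-u)^j\big).
\end{equation}
The right side is positive, nondecreasing and concave. So $\Psi(u)/u$ is nondecreasing and $\Psi(u)/u^2$ is nonincreasing. The functions $ng$ and $\Psi$ are nondecreasing with sum $nu$, so both are $n$-Lipschitz. At $u=1/w$, every $j$ in \eqref{eq:sum} has $ju\le1$, and hence $ju/2\le1-(1-u)^j\le ju$. With $x=c/w\in(0,1]$ this gives
\[
\tfrac14\le x+\tfrac14(1-x^2)\le\Psi(1/w)\le x+\tfrac12(1-x^2)\le1 .
\]
Therefore
\begin{equation}\label{eq:Psi}
\Psi(t/w)\le t\quad(0\le t\le1),\qquad t/4\le\Psi(t/w)\le t^2\quad(1\le t\le w).
\end{equation}

We generate a uniform code by choosing $e_1$ uniformly among the root slots and giving it the \emph{mark} $0$, giving the other slots independent uniform marks in $[0,1]$, and sorting the slots by mark.

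\subsection{Repeats in a uniform code}

We use the following special case of the inequality of McDiarmid and Reed for self-bounding functions.

\begin{thm}[\cite{MR}]\label{thm:MR}
Let $f:\{0,1\}^k\to[0,\infty)$, and let $x^{(i)}$ be $x$ with its $i$-th coordinate set to $0$. Suppose that $0\le f(x)-f(x^{(i)})\le1$ for all $x$ and $i$, and that $\sum_i(f(x)-f(x^{(i)}))\le2f(x)$ for all $x$. If $\xi$ has independent coordinates, then for $t>0$,
\[
\p{|f(\xi)-\E f(\xi)|\ge t}\le2\exp\Big(-\frac{t^2}{4\E f(\xi)+4t}\Big).
\]
\end{thm}

Put $\bar D(m)=ng(m/n)$ and $\bar R(m)=\Psi(m/n)$. In this subsection $(G,\bar G)$ stands for either $(D,\bar D)$ or $(R,\bar R)$.

\begin{lem}\label{lem:point}
For $m\in[n]$ and $\eta\in(0,1]$,
\[
\p{|G(m)-\bar G(m)|>\eta\bar G(m)}\le4e^{-\eta^2\bar G(m)/32}.
\]
Also $\p{R(m)\ge2}\le2\bar R(m)$.
\end{lem}

\begin{proof}
We may assume $n\ge2$. Let $u=(m-1)/(n-1)$, call a slot selected if its mark is at most $u$, and let $B$ be the number of selected slots. Then $B$ is independent of the code. Since $B-1$ is binomial with integer mean $m-1$, the value $m$ is a median of $B$ \cite{JS}. As $G$ is monotone, for every $x$,
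\begin{equation}\label{eq:median}
\p{G(m)>x}\le2\p{G(B)>x},\qquad\p{G(m)<x}\le2\p{G(B)<x}.
\end{equation}
We have $\E D(B)=ng(u)$, $\E R(B)=m-ng(u)$ and $0\le m/n-u\le1/n$. Hence $|\E G(B)-\bar G(m)|\le1$. Markov's inequality for $R(B)-1$ now gives the second claim.

The variable $G(B)$ is a function of the independent selection indicators of the slots other than $e_1$. Unselecting a slot lowers it by $0$ or $1$. It lowers $D(B)$ only if the slot is the sole selected slot of its owner, and there are at most $D(B)$ such slots. It lowers $R(B)$ only if the owner has $k\ge2$ selected slots, and such an owner contributes at least $k/2$ to $R(B)$. So Theorem \ref{thm:MR} applies. If $\eta\bar G(m)\ge2$, use it with $t=\eta\bar G(m)/2$ and $\E G(B)\le\frac32\bar G(m)$, and then apply \eqref{eq:median}. If $\eta\bar G(m)<2$, the claimed bound exceeds $1$.
\end{proof}

\begin{lem}\label{lem:unif}
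Let $K>0$ and $\epsilon\in(0,1]$. With probability at least $1-C\epsilon^{-1}e^{-\epsilon^2K/C}$,
\[
|G(m)-\bar G(m)|\le\epsilon K^{1/4}\bar G(m)^{3/4}\qquad\text{for all $m$ with }\bar G(m)\ge K .
\]
\end{lem}

\begin{proof}
We may assume $\epsilon^2K\ge1$. For $j\ge0$ let $K_j=K(1+j\epsilon/16)^4$ and $t_j=\frac\epsilon2K^{1/4}K_j^{3/4}$. Then $K_{j+1}-K_j\le t_j\le K_j/2$. The integers $m$ with $K_j\le\bar G(m)<K_{j+1}$ form an interval, possibly empty. If $|G-\bar G|\le t_j$ at its two ends, then by monotonicity $|G-\bar G|\le2t_j$ throughout it. By Lemma \ref{lem:point}, the probability of a failure at some endpoint is at most
\[
\sum_{j\ge0}8\exp\Big(-\frac{t_j^2}{64K_j}\Big)\le\sum_{j\ge0}8\exp\Big(-\frac{\epsilon^2K(1+j\epsilon/16)}{256}\Big)\le\frac C\epsilon e^{-\epsilon^2K/256}.\qedhere
\]
\end{proof}

\subsection{Leaf erasure and the height}

In this subsection the forest is obtained from the code by Lemma \ref{lem:queue}. Two facts drive the next proof. The concave map $g$ does not increase relative errors, and the errors made in the individual steps are dominated by a telescoping sum.

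\begin{proof}[Proof of Proposition \ref{prop:erasure}]
It is enough to bound the supremum by $C\epsilon$ with the stated probability, and we may assume that $\epsilon\le1/2$ and $\epsilon^2\Psi(u)\ge1$. Apply Lemma \ref{lem:unif} to $R$ with $K=\Psi(u)$, and to $D$ with $K=nu\ge\Psi(u)$. Since $\Psi(x)/x$ is nondecreasing, on the resulting event we have, for all $x=m/n$,
\begin{align}
|R(m)-\Psi(x)|&\le\epsilon\,(u/x)^{1/4}\,\Psi(x)&&\text{if }x\ge u,\label{eq:goodR}\\
|D(m)-ng(x)|&\le\epsilon\,(u/g(x))^{1/4}\,ng(x)&&\text{if }g(x)\ge u.\label{eq:goodD}
\end{align}
Let $x_j=m_j/n$ and $J=\min\{j:g(x_j)<u\}$. For $j<J$ put $\eta_j=|x_{j+1}/g(x_j)-1|$. By \eqref{eq:goodD}, $\eta_j\le1/2$, and so $x_{j+1}\ge u/2$. We claim that
\begin{equation}\label{eq:tele}
\eta_j\le C\epsilon\big((u/x_{j+1})^{1/4}-(u/x_j)^{1/4}\big).
\end{equation}

Suppose first that $g(x_j)\ge x_j/2$. We have $n|x_{j+1}-g(x_j)|=|R(m_j)-\Psi(x_j)|$, and \eqref{eq:goodR} gives $\Psi(x_j)\le2R(m_j)=2n(x_j-x_{j+1})$. Using \eqref{eq:goodR} again,
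\[
\eta_j\le4\epsilon u^{1/4}x_j^{-5/4}(x_j-x_{j+1})\le4\epsilon u^{1/4}\int_{x_{j+1}}^{x_j}x^{-5/4}dx,
\]
which is \eqref{eq:tele}. If instead $g(x_j)<x_j/2$, then $x_{j+1}\le\frac32g(x_j)\le\frac34x_j$. So the difference in \eqref{eq:tele} is at least $(u/x_{j+1})^{1/4}/C$, while \eqref{eq:goodD} gives $\eta_j\le C\epsilon(u/x_{j+1})^{1/4}$. This proves the claim. Summing it gives $\sum_{j<J}\eta_j\le C\epsilon$.

By concavity and monotonicity, $x\le tx'$ with $t\ge1$ implies $g(x)\le tg(x')$. Induction on $j$ therefore yields
\[
\Big|\log\frac{x_j}{q(j)}\Big|\le2\sum_{i<j}\eta_i\le C\epsilon\qquad(j\le J).
\]
It remains to show that $q(J+1)$ and $x_{J+1}$ are at most $e^{C\epsilon}u$, since both sequences are nonincreasing. First, $q(J+1)\le e^{C\epsilon}g(x_J)<e^{C\epsilon}u$. Next, if $\bar D(n)<nu$, then $nx_{J+1}\le D(n)=\bar D(n)<nu$. Otherwise let $m$ be the least integer with $\bar D(m)\ge nu$. Then $m>m_J$, so
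\[
nx_{J+1}\le D(m)\le(1+\epsilon)(nu+1)\le(1+\epsilon)^2nu,
\]
where we used $\epsilon nu\ge\epsilon^2\Psi(u)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tall}]
(a) Let $m=\lfloor a/4\rfloor$, which we may assume positive. By Lemma \ref{lem:point} and \eqref{eq:Psi}, $R(m)=1$ with probability at least $1/2$. In that case $D(j)=j-1$ for $1\le j\le m$, and monotonicity of $D$ gives $H+1\ge m$. For the second claim, if $H\ge2h$ then $m_h\ge h$, so $N_h\ge R(h)$. Apply Lemma \ref{lem:point} with $\eta=1/2$.

(b) Write $h=h_\kappa$. Suppose that $wq(h)\le y$ for all $\kappa$, where $y\ge1$ may be taken as large as we like. For large $\kappa$, Proposition \ref{prop:erasure} with $u=y/w$ and $\epsilon=\log2$, Lemma \ref{lem:point} and \eqref{eq:Psi} show that $m_h\le2ya$ and $R(\lfloor2ya\rfloor)\le8y^2$ with probability at least $1-Ce^{-y/C}$. On this event $N_h\le8y^2$. If $wq(h)\to\infty$, take $u=q(h)/4$ instead. With probability tending to one we get $m_h\ge nq(h)/2$ and
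\[
N_h\ge R(\lceil nq(h)/2\rceil)\ge wq(h)/16.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}(a)]
Apply Proposition \ref{prop:erasure} with $\epsilon=\log2$. Outside an event of probability at most $Ce^{-\Psi(u)/C}$, we have $m_{h^*}\le2nu$ and $q(H+1)\le2u$. The sequence $m_h$ decreases strictly until it vanishes, so $H\le h^*+2nu$. While $q(h)>1/w$ we have $q(h)-q(h+1)\ge1/(4n)$ by \eqref{eq:Psi}. Hence $h^*\le H+2+8nu\le H+10nu$, which proves the tail bound.

The same argument gives $h^*\le4n$, so $|H-h^*|\le4n$ always. With \eqref{eq:Psi} we obtain $\p{|H-h^*|>10ta}\le Ce^{-t/C}$ for all $t\ge1$, and thus $\E|H-h^*|\le Ca$. Finally $1+\E H\ge a/C$ by Proposition \ref{prop:tall}(a). These two estimates give the bounds on $1+\E H$.
\end{proof}

\section{Convergence of the code to the line-breaking process}\label{sec:conv}

In this section $(\s_\kappa)$ is regular with parameter $\Theta$. Let $f_i$ be the first index at which the owner $A_{r_i}$ appears in the code, except that $f_i=0$ if $A_{r_i}=0$. For single trees the next lemma is in \cite{BR}, and it goes back to \cite{CP}. We include a proof which covers forests.

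\begin{lem}\label{lem:cuts}
For every $k$, we have $(r_i/a,\,f_i/a,\,\mathbf 1_{\{f_i=0\}})_{1\le i\le k}\to(Y_i,Z_i,\mathbf 1_{\{Z_i=0\}})_{1\le i\le k}$ in distribution. Moreover $\Psi_\kappa(t/w_\kappa)\to\psi(t)$ locally uniformly.
\end{lem}

\begin{proof}
Choose $I_\kappa\to\infty$ so slowly that $\sum_{i\le I_\kappa}d_i(d_i-1)/w^2\to\sum_i\theta_i^2$. Then
\begin{equation}\label{eq:small}
\sum_{i>I_\kappa}\frac{d_i(d_i-1)}{w^2}\to\beta,\qquad\max_{i>I_\kappa}\frac{d_i}w\to0,\qquad\lim_{I\to\infty}\lim_{\kappa\to\infty}\sum_{I<i\le I_\kappa}\frac{d_i(d_i-1)}{w^2}=0 .
\end{equation}
The \emph{time} of a slot is $w$ times its mark. Let each owner contribute the points $(y,z)$, where $z$ is its earliest time and $y$ is any of its other times. Different owners contribute independently. We restrict attention to $y\le t$ for a fixed $t$.

The contribution of owner $0$ converges to a Poisson process of rate $\lambda$ on the line $z=0$. For fixed $i\ge1$, the times of owner $i$ converge to a Poisson process of rate $\theta_i$. This gives a first time $X_i$, followed by points at rate $\theta_i$ on the line $z=X_i$. Owner $i$ contributes a point with probability at most $t^2d_i(d_i-1)/w^2$, so by \eqref{eq:small} the owners $I<i\le I_\kappa$ are negligible for large $I$. The probability that some owner $i>I_\kappa$ has three times in $[0,t]$ is at most $t^3\sum_{i>I_\kappa}d_i^2(d_i-1)/w^3\to0$. If $d_i\ge2$, the two earliest times $z<y$ of owner $i$ have density $d_i(d_i-1)w^{-2}(1-y/w)^{d_i-2}$. By \eqref{eq:small} and the law of rare events, the owners $i>I_\kappa$ contribute in the limit a Poisson process of intensity $\beta$ on $\{z<y\}$.

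The union of these limits is the process $(Y_j,Z_j)$. Since $a\to\infty$, the number of times in $[0,x]$, divided by $a$, tends to $x$ in probability, locally uniformly in $x$. This proves the first claim.

For the second, write $\Psi(u)=cu+\sum_i(d_iu-1+(1-u)^{d_i})$ with $u=t/w$. The $i$-th summand converges to $e^{-\theta_it}-1+\theta_it$. It is at most $\binom{d_i}2u^2$, and it equals $(1+o(1))\binom{d_i}2u^2$ uniformly over $i>I_\kappa$. So \eqref{eq:small} gives pointwise convergence, which is locally uniform by monotonicity.
\end{proof}

From now on $W_1,W_2,\dots$ are independent uniform vertices, independent of the forest.

\begin{cor}\label{cor:span}
For every $k$, the variables $|S(W_1,\dots,W_k)|/a$ are tight. The forest $S(W_1,\dots,W_k)$, with distances divided by $a$, converges in distribution to the forest formed by the first $k$ branches, in the following sense. In a suitable coupling, with probability tending to one there is a correspondence between them, of distortion tending to zero, which matches trees with trees, roots with roots, and each $W_i$ with the $i$-th tip.
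\end{cor}

\begin{proof}
In Lemma \ref{lem:FF}, the path ending at $\ell_{i+1}$ starts a new tree if $f_i=0$, and otherwise is attached to the vertex in slot $e_{f_i-1}$. Take the convergence in Lemma \ref{lem:cuts} to be almost sure. Almost surely no $Z_i$ equals a tip, so eventually each path is attached to the path prescribed by the limit. Matching paths with branches linearly proves the claims for $S(\ell_1,\dots,\ell_k)$. Since $a/n\to0$, we get $\E|S(\ell_1,\dots,\ell_k)|/n\to0$, and Lemma \ref{lem:switch} completes the proof.
\end{proof}

For $y>1$ put $h_y=\min\{h:q(h)\le y/w\}$. Condition \eqref{T} can be restated as
\begin{equation}\label{eq:T2}
\lim_{y\to\infty}\limsup_{\kappa\to\infty}h_y/a=0 .
\end{equation}

\begin{lem}\label{lem:euler}
For $y>1$, we have $wq(h_y)\to y$ and $(h^*-h_y)/a\to\int_1^ydt/\psi(t)$. If \eqref{T} holds, then $\int_1^\infty dt/\psi(t)<\infty$ and $\psi(t)/t\to\infty$, and either $\beta>0$ or $\sum_i\theta_i=\infty$. In particular $\lambda<1$ in that case.
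\end{lem}

\begin{proof}
The numbers $t_h=wq(h)$ satisfy $t_{h+1}=t_h-\Psi(t_h/w)/a$. By monotonicity of $g$ and \eqref{eq:Psi}, $y\ge t_{h_y}\ge wg(y/w)\ge y-y^2/a$. Likewise $t_{h^*}\to1$. So $(h^*-h_y)/a$ is the Riemann sum $\sum_{h_y\le h<h^*}(t_h-t_{h+1})/\Psi(t_h/w)$, whose mesh tends to zero. Lemma \ref{lem:cuts} gives its limit.

Under \eqref{eq:T2} it follows that $h^*/a$ is bounded, and hence that $\int_1^ydt/\psi(t)$ is bounded in $y$. The nondecreasing function $\psi(t)/t$ is therefore unbounded. If $\beta=0$, it is at most $\lambda+\sum_i\theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}(b)]
Suppose that $\bar R=\bar R(m)\ge1/8$, and write $R=R(m)$. The quantity $|1/R-1/\bar R|$ is always at most $8$, and it is at most $2|R-\bar R|/\bar R^2$ when $|R-\bar R|\le\bar R/2$. By Lemma \ref{lem:point} its mean is at most $C\bar R^{-3/2}$. Take $m=\lfloor ta\rfloor$ with $t\ge1$. By Lemma \ref{lem:cuts}, $R(m)\to\rho(t)$ in distribution and $\bar R(m)\to\psi(t)\ge t/4$. Hence $\E|1/\rho(t)-1/\psi(t)|\le Ct^{-3/2}$, and the integral defining $\Xi$ converges absolutely. The variable $\Xi-Y_1/2$ is a function of $(Y_j)_{j\ge2}$. Given these and $\mu$, the variable $Y_1$ has a density. So $\Xi$ has no atoms.

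Let $\tau(m)$ be the number of iterations of $D$ needed to bring $m$ to $0$. It is nondecreasing in $m$. On $[r_{i-1},r_i)$ each iteration subtracts $i$. So for fixed $t$, Lemma \ref{lem:cuts} gives $\tau(\lfloor ta\rfloor)/a\to I(t):=\int_0^tds/\rho(s)$ in distribution.

Fix $y\ge8$ and let $\epsilon=y^{-1/3}$. Use Lemma \ref{lem:euler}, and Proposition \ref{prop:erasure} with $u=y/(4w)$ and error $\epsilon/2$. For large $\kappa$ we get $ye^{-\epsilon}a\le m_{h_y}\le ye^\epsilon a$ with probability at least $1-Cy^{1/3}\exp(-y^{1/3}/C)$. On this event $H+1=h_y+\tau(m_{h_y})$, so $(H-h^*)/a$ lies between two variables which converge in distribution to
\[
I(ye^{\pm\epsilon})-\int_1^y\frac{dt}{\psi(t)} .
\]
Since $\psi(t)\ge t/4$, replacing the upper limit $y$ by $ye^{\pm\epsilon}$ changes the integral by at most $4\epsilon$. Both expressions therefore tend to $\Xi$ almost surely as $y\to\infty$.
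\end{proof}

\section{Proof of Proposition \ref{prop:suff} and Proposition \ref{prop:spread}}\label{sec:proofs}

Write $\Gamma_k=\Gamma(W_1,\dots,W_k)$. We first show that under \eqref{T} a few random vertices span almost all of the forest.

\begin{lem}\label{lem:leaftight}
If $(\s_\kappa)$ is regular and satisfies \eqref{T}, then for every $\epsilon>0$,
\[
\lim_{k\to\infty}\limsup_{\kappa\to\infty}\p{\Gamma_k>\epsilon a}=0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:switch} we may replace $(W_1,\dots,W_k)$ by $\boldsymbol\ell=(\ell_1,\dots,\ell_k)$. Decode the forest by Lemma \ref{lem:FF}. Primes will refer to the forest outside $S(\boldsymbol\ell)$, described in Lemma \ref{lem:rest}. We claim that for every $M>0$,
\begin{equation}\label{eq:free}
\lim_{k\to\infty}\limsup_{\kappa\to\infty}\p{c'<Mw}=0 .
\end{equation}
Let $Q(t)=c+\sum(d_i-1)$, the sum being over the vertices $i$ which own a slot with time at most $t$. These events are independent over $i$, so $\operatorname{Var}Q(t)\le w^2$. By \eqref{eq:sum},
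\[
\E Q(t)=c+\sum_i(d_i-1)\big(1-(1-t/w)^{d_i}\big)\ge\frac wt\Psi(t/w)=w\Big(\frac{\psi(t)}t+o(1)\Big).
\]
By Lemma \ref{lem:euler} and Chebyshev's inequality, $\limsup_\kappa\p{Q(t)<(M+1)w}\to0$ as $t\to\infty$. If the time of $e_{r_k}$ exceeds $t$, then every vertex counted in $Q(t)$ lies in $S(\boldsymbol\ell)$, and so $c'\ge Q(t)-k$. This time converges in distribution to $Y_k$, and $Y_k\to\infty$. This proves \eqref{eq:free}.

Let $h=\lfloor\epsilon a/3\rfloor$, with $\kappa$ large. If $\Gamma(\boldsymbol\ell)>\epsilon a$, then $H'\ge2h$, and in particular $h\le n'$. Vertices outside $S(\boldsymbol\ell)$ keep their fringe heights, so $N_h'\le N_h$. By \eqref{eq:sum}, $\Psi'(h/n')\ge c'h/n\ge\epsilon c'/(4w)$. Applying Proposition \ref{prop:tall}(a) conditionally to the primed forest gives
\[
\p{\Gamma(\boldsymbol\ell)>\epsilon a}\le\p{c'<Mw}+\p{N_h\ge\epsilon M/8}+4e^{-\epsilon M/512}.
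\]
By \eqref{T} and Proposition \ref{prop:tall}(b), $N_h$ is tight. Let $\kappa$, then $k$, then $M$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
The claims about $\psi$ and $\lambda$ are in Lemma \ref{lem:euler}. In what follows, distances in $\F(\s_\kappa)$ are divided by $a$.

\emph{Step 1: approximation by spanned subforests.}
Let $\nu$ be the uniform measure on the vertices, and let $\nu_k$ be the empirical measure of $W_1,\dots,W_k$. Let $\cF_\kappa$ list the trees, with the measure $\nu$, in the order in which they are first hit by $W_1,W_2,\dots$. Let $\cF_{\kappa,k}$ list the trees of $S(W_1,\dots,W_k)$ in the same order, with the measure $\nu_k$. Comparing each tree not yet hit with its root, we get
\[
d^\infty_{GHP}(\cF_\kappa,\cF_{\kappa,k})\le\Gamma_k/a+\Pi_k,\qquad\Pi_k:=\max_Td_P(\nu|_T,\nu_k|_T),
\]
where $T$ runs over the trees.

Fix $\epsilon>0$, and let $M_\kappa$ be the least integer such that every tree can be partitioned into at most $M_\kappa$ cells of diameter at most $\epsilon$. If $\Gamma_j\le\epsilon a/3$, we obtain such partitions by cutting the $j$ paths of $S(W_1,\dots,W_j)$ into pieces of diameter at most $\epsilon/3$ and assigning each vertex to the nearest piece; a tree not yet hit is a single cell. So $(M_\kappa)$ is tight, by Lemma \ref{lem:leaftight} and Corollary \ref{cor:span}. Choose optimal partitions as a function of the forest alone, and let $V_k=\sum(\nu(E)-\nu_k(E))^2$, summed over all cells $E$ of all trees. Then $\E V_k\le1/k$, and $\Pi_k\le\epsilon+(M_\kappa V_k)^{1/2}$ by the Cauchy-Schwarz inequality. With Lemma \ref{lem:leaftight} this gives, for every $\epsilon>0$,
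\begin{equation}\label{eq:approx}
\lim_{k\to\infty}\limsup_{\kappa\to\infty}\p{\Gamma_k/a+\Pi_k>\epsilon}=0 .
\end{equation}

\emph{Step 2: convergence before ranking.}
Corollary \ref{cor:span} gives $\cF_{\kappa,k}\to\cL_k$ in distribution. For $k<k'$ it also gives convergence of the largest Hausdorff distance and the largest Prokhorov distance between corresponding trees at stages $k$ and $k'$. Here a tree which is absent at stage $k$ is represented by its root, with mass zero. By \eqref{eq:approx}, these two distances between $\cL_k$ and $\cL_{k'}$ tend to zero in probability as $k\to\infty$, uniformly in $k'$.

The Hausdorff distance increases with $k'$ and decreases with $k$, so its supremum over $k'$ tends to zero almost surely. Hence the completed trees are compact and their heights tend to zero. The measures are Cauchy in probability for the complete metric $\sup_Td_P$, so they converge. Thus $\cL$ is well defined, and $\cL_k\to\cL$ in probability in $\Li$. By \eqref{eq:approx} and the standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bil}, $\cF_\kappa\to\cL$ in distribution in $\Li$.

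\emph{Step 3: the masses are positive and distinct.}
Consider the array formed by the heights of the tips and their mutual distances, infinite for tips in different trees. It is exchangeable by Corollary \ref{cor:span}. The mass of a tree is the asymptotic frequency of the tips in it. So it suffices to prove that almost surely the tree of the first tip has positive mass, and that its mass differs from that of the tree of the second tip when $Z_1=0$.

For $j\ge3$, start from the $j$-th tip and pass repeatedly from a point of $(Y_i,Y_{i+1}]$ to $Z_i$, until a point $\zeta_j$ of $[0,Y_2]$ is reached. The sequence $(\zeta_j)$ is a function of $(Y_i,Z_i)_{i\ge2}$. The point $\zeta_j$ is the projection of the $j$-th tip on the first two branches, or $0$ if that tip lies in another tree. It is thus a fixed function of the heights and mutual distances of the tips $1,2,j$, and so $(\zeta_j)_{j\ge3}$ is exchangeable. By de Finetti's theorem, its empirical distribution functions converge uniformly to that of a random measure $\pi$, and every $\zeta_j$ lies in the support of $\pi$.

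By Lemma \ref{lem:euler}, $\beta>0$ or $\sum_i\theta_i=\infty$. Since $\p{s<X_i<t}\ge\theta_i(t-s)e^{-t}$, the Borel-Cantelli lemma shows that in either case $\mu$ charges every open interval almost surely. So the $Z_i$ are dense in $[0,\infty)$, and the support of $\pi$ is all of $[0,Y_2]$. The tree of the first tip therefore has mass at least $\pi(0,Y_1]>0$.

On $\{Z_1=0\}$ the difference of the two masses is $\pi(0,Y_1]-\pi(Y_1,Y_2]$. Given this event, $\mu$ and $(Y_i,Z_i)_{i\ge2}$, the measure $\pi$ is fixed, and $Y_1$ is uniform on $(0,Y_2)$ because the points on the line $z=0$ arrive at constant rate. The difference is a strictly increasing function of $Y_1$, so it vanishes with probability zero.

\emph{Step 4: ranking.}
Let $\mathbf X\in\Li$ be such that its entries other than $\mathcal Z$ have distinct positive masses. Given $\epsilon>0$, choose $\eta>0$, not the mass of an entry, such that every entry of mass less than $\eta$ is within $\epsilon$ of $\mathcal Z$. If $\mathbf X'$ is close enough to $\mathbf X$, its entries of mass greater than $\eta$ have the same indices and the same ranking as those of $\mathbf X$, and its other entries are within $2\epsilon$ of $\mathcal Z$. The two ranked sequences are then within $3\epsilon$ of each other, however ties in $\mathbf X'$ are broken. So by Step 3 ranking is almost surely continuous at $\cL$, and Step 2 gives $\cF^\downarrow_\kappa\to\cL^\downarrow$.
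\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Write $h=h_\kappa$, and write $v\sim v'$ when two vertices lie in the same tree. The path $S=S(W_1)$ contains at most one vertex of fringe height $h$. Let $U$ be uniform among the vertices of fringe height $h$ outside $S$. Such vertices exist with probability tending to one. Let $p$ be the proportion of the free slots of $S$ which are owned by vertices of $S$, with $p=0$ if there is no free slot.

By Lemma \ref{lem:rest}, the subtrees in the free slots are exchangeable. Hence $\p{U\sim W_1}=\E p+o(1)$. Since $\p{W_2\in S}\to0$, the same argument gives $\p{W_2\sim W_1}=\E p+o(1)$. By Corollary \ref{cor:span},
\[
\p{U\sim W_1}\to\p{Z_1>0},
\]
and this limit is positive because $\lambda<1$ implies $\mu(0,\infty)>0$.

On the other hand $|\mathbb T_{\kappa,l}|\le n/l$. So on $\{N_h\ge2\}$, for every $j$,
\[
\p{U\sim W_1\mid\F(\s_\kappa)}\le\sum_l\frac{|\mathbb T_{\kappa,l}|}n\cdot\frac{N_h(\mathbb T_{\kappa,l})}{N_h-1}\le\frac{\sum_{l\le j}N_h(\mathbb T_{\kappa,l})+N_h/j}{N_h-1}.
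\]
If every $N_h(\mathbb T_{\kappa,l})$ were tight, this would give $\p{Z_1>0}\le1/j$ for all $j$, a contradiction.
\end{proof}

\appendix
\section{Proof of Remarks \ref{rmk:Lei} and \ref{rmk:BR}, and existence of the limits}

We use three elementary facts. First, if $\Psi(u)\ge\gamma nu^2$ at $u=q(h)$, then
\begin{equation}\label{eq:recip}
1/q(h+1)\ge1/q(h)+\gamma .
\end{equation}
Second, $n\int_{g(u)}^udv/\Psi(v)\ge1$ because $\Psi$ is increasing, and so
\begin{equation}\label{eq:int}
h_y\le1+a\int_y^w\frac{dt}{\Psi(t/w)}\qquad(1<y\le w).
\end{equation}
Third, by \eqref{eq:sum}, a vertex of degree $d\ge2$ contributes to $\Psi(u)$ an amount within a universal factor of $\min(du,(du)^2)$.

\begin{proof}[Proof of Remark \ref{rmk:Lei}]
We have $\Psi(u)\ge\Psi(1)u^2=s^{(0)}u^2$, so \eqref{eq:recip} gives $q(h)\le n/(hs^{(0)})$. Hence $wq(\lfloor\delta a\rfloor)\le(1+o(1))w^2/(\delta s^{(0)})$, which proves the first claim. Under the hypotheses of \cite[Theorem 1.5]{Lei}, the ratios $w^2/n$, $c^2/n$ and $s^{(0)}/n$ have positive finite limits, and $d_1=o(n^{1/2})$ by \cite[Remark 1.1]{Lei}. So the sequence is regular and satisfies \eqref{T}. The ratio between our normalization of distances and that of \cite{Lei} has a positive finite limit. Theorem \ref{thm:main} therefore gives convergence in $\Li$, necessarily to the limit found there for the product topology.
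\end{proof}

\begin{proof}[Proof of Remark \ref{rmk:BR}]
Let $c=1$ and $\sigma^2=w^2-1$. The assumption of \cite{BR} is \eqref{eq:BR} with upper limit $\sigma$ and with $\Psi(t/w)$ replaced by $t\sum_i\frac{d_i-1}\sigma(1-e^{-d_it/\sigma})$. By the third fact and \eqref{eq:Psi}, the two functions are within a universal factor of each other on $[1,\sigma]$ when $w$ is large. By \eqref{eq:int}, \eqref{eq:BR} implies \eqref{eq:T2}. Since $\Psi(u)\le nu$, it also implies $\log w_\kappa=o(a_\kappa)$.

Let $k=2^\kappa$, and consider a single tree whose non-leaf vertices are $\kappa$ vertices of degree $k$. (Such $k$-ary trees are treated by another method in \cite{Marzouk}.) Then $w\sim k\kappa^{1/2}$ and $a\sim\kappa^{1/2}$, so the sequence is regular with $\beta=1$, and \eqref{eq:BR} fails. However $q(1)\le1/k$, and \eqref{eq:sum} gives $\Psi(u)\ge nku^2/C$ for $u\le1/k$. By \eqref{eq:recip}, $q(h)\le C/(kh)$, so \eqref{T} holds.

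Now add $\kappa k$ vertices of degree one. Then $w$ is unchanged, $d_1=o(w)$ and $a\sim2\kappa^{1/2}$. Since $g(u)\ge u/3$, we have $wq(\lfloor a\rfloor)\ge w3^{-a}\to\infty$, so \eqref{T} fails.
\end{proof}

\begin{lem}\label{lem:occur}
Every parameter with $\int_1^\infty dt/\psi(t)<\infty$ is the parameter of a regular sequence which satisfies \eqref{T}.
\end{lem}

\begin{proof}
Take $c=\lfloor\lambda\kappa\rfloor+1$, and one vertex of degree $\lfloor\kappa\theta_i\rfloor$ for each $i$ with $\kappa\theta_i\ge2$. Add $\lceil\frac{\kappa^2}2(\beta+\sum_{i:\kappa\theta_i<2}\theta_i^2)\rceil$ vertices of degree two, $\kappa^2$ vertices of degree one, and the required number of leaves. Then $w\sim\kappa$, the number of leaves tends to infinity, and the sequence is regular with the given parameter. Since $e^{-x}-1+x\le\min(x,x^2)$, the third fact gives $\Psi(t/w)\ge\psi(t)/C$ for $t\le w$ and large $\kappa$. Now \eqref{eq:int} yields \eqref{eq:T2}.
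\end{proof}

\end{document}
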